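\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\tS}{\widetilde S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\begin{document}

\title[A local-global theorem for two principal blocks]{A local-global theorem for the intersection of two principal blocks}
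\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with a nilpotent Hall $\{p,q\}$-subgroup $H$. We prove that the principal $p$-block and the principal $q$-block have the same number of irreducible characters in common in $G$ as in $\norm GH$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be different primes, let $\pi=\{p,q\}$, and let $B_p(G)$ be the principal $p$-block of a finite group $G$. This paper is about the set
$$\X(G)=\Irr(B_p(G))\cap\Irr(B_q(G)).$$
Most of the work on it concerns two extreme situations. The equality of the two blocks was treated in \cite{NW,BNOT}. The case $\X(G)=\{1_G\}$ was considered in \cite{BZ}. The conjectures of Liu, Willems, Xiong and Zhang \cite{LWXZ} and of Navarro, Rizo and Schaeffer Fry \cite{NRS} connect that case with the existence of a nilpotent Hall $\pi$-subgroup. (See also \cite{Ba}.)

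\medskip

Suppose that $G$ has such a subgroup $H$. In view of the McKay conjecture, now a theorem \cite{CS26}, one would like to count characters of $G$ in $\norm GH$. Wolf \cite{Wo} did so for the characters of $\pi'$-degree of $\pi$-separable groups. His equality fails in general: Navarro and Tiep observed that $J_4$ is a counterexample for $\pi=\{5,7\}$ (see \cite[\S7.2]{Mo26}).

The possibility that $|\X(G)|$ is governed by a local subgroup was raised and studied by Navarro, Schaeffer Fry and Tiep in \cite{NST}. That paper is the closest earlier work, and the question is theirs. We prove the local-global equality for every finite group with a nilpotent Hall $\pi$-subgroup, together with a congruence for the degrees.

\begin{thmA}
Let $G$ be a finite group with a nilpotent Hall $\{p,q\}$-subgroup $H$, and let $N=\norm GH$. Then there is a bijection
$${}^*\colon\ \Irr(B_p(G))\cap\Irr(B_q(G))\longrightarrow \Irr(B_p(N))\cap\Irr(B_q(N))$$
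such that $\chi(1)\equiv\pm\chi^*(1)\pmod{pq}$.
\end{thmA}

The set on the right consists of the characters of a quotient of $N$ (Lemma \ref{local}). Hence we have the following.

\begin{corB}
Suppose that $P\in{\rm Syl}_p(G)$ and $Q\in{\rm Syl}_q(G)$ satisfy $[P,Q]=1$. Let $N=\norm G{PQ}$ and $W=N/\cent NP\cent NQ$. Then $|\X(G)|$ is the number of conjugacy classes of $W$, and
$$\sum_{\chi\in\X(G)}\chi(1)^2\equiv|W|\pmod{pq}.$$
\end{corB}

The proof depends on the Classification of Finite Simple Groups. Its main obstacle was pointed out in \cite{NRS}: a character in $\X(S)$, for $S$ simple, has a canonical extension for $p$ and another for $q$, and these may differ. We determine how they differ, and show that the discrepancy matches the one in the normalizer of $H$.

In Section \ref{reduction} we reduce Theorem A to almost simple groups, following the pattern introduced for the McKay conjecture in \cite{IMN}. In Section \ref{simple} we settle the case where $H$ is cyclic, and show that otherwise the two extensions differ at most by a sign. The signs are computed in Section \ref{signs}. For a few exceptional groups, this uses the published tables of unipotent degrees and of blocks of Hecke algebras.

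\section{A reduction for Theorem A}\label{reduction}

Our notation for blocks is that of \cite{Na98}. Throughout, $t$ denotes a prime in $\pi$. We fix a maximal ideal containing $t$ in the ring of algebraic integers, and write $\equiv_t$ for congruence modulo this ideal.

For a nilpotent Hall $\pi$-subgroup $H=P\times Q$ we put $H_p=P$ and $H_q=Q$. By Wielandt's theorem, every $\pi$-subgroup lies in a conjugate of $H$. In particular, the Frattini argument applies to $H$.

\begin{lem}\label{criterion}
Let $H$ be a nilpotent Hall $\pi$-subgroup of $G$, and let $\chi\in\Irr(G)$. Then $\chi\in\X(G)$ if and only if $\chi(1)$ is prime to $pq$ and $\chi(c)\equiv_t\chi(1)$ for all $t\in\pi$ and $c\in\cent G{H_t}$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.1]{MN20}, the degrees in $B_p(G)$ are prime to $q$ and those in $B_q(G)$ are prime to $p$. Suppose that $t\nmid\chi(1)$. The central characters of $\chi$ and $1_G$ vanish modulo $t$ on the classes of size divisible by $t$. The other classes are those meeting $\cent G{H_t}$. The two central characters agree modulo $t$ on these exactly when the stated congruences hold.
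\end{proof}

\begin{lem}\label{local}
If $H=P\times Q$ is a normal Hall $\pi$-subgroup of $N$, then $\cent NP\cent NQ=\oh{p'}N\oh{q'}N$ and $\X(N)=\Irr(N/\cent NP\cent NQ)$.
\end{lem}

\begin{proof}
We have $\cent NP=\zent P\times\oh{p'}N$ and $P\le\oh{q'}N$. Also, $\Irr(B_p(N))=\Irr(N/\oh{p'}N)$ by \cite[Theorem 10.20]{Na98}. The same holds with the primes interchanged.
\end{proof}

The next result is proved in Sections \ref{simple} and \ref{signs}.

\begin{thm}\label{inductive}
Let $S$ be a nonabelian simple group with a nilpotent Hall $\pi$-subgroup $H$. Let $A=\Aut(S)$ and $N=\norm AH$. Then there is an $N$-equivariant bijection ${}^*\colon\X(S)\to\X(N\cap S)$ such that the following hold for every $\theta\in\X(S)$.
\begin{enumerate}
\item[(a)] $\theta(1)\equiv\pm\theta^*(1)\pmod{pq}$, and $\cent A{H_t}\le A_\theta$ for $t\in\pi$.
\item[(b)] There are extensions $\hat\theta\in\Irr(A_\theta)$ of $\theta$ and $\hat\theta^*\in\Irr(N_\theta)$ of $\theta^*$, and linear characters $\lambda_t$ of $S\cent A{H_t}/S$ for $t\in\pi$, such that
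\begin{align*}
\hat\theta(c)&\equiv_t\lambda_t(c)\theta(1)&&\text{for } c\in\cent A{H_t},\\
\hat\theta^*(c)&\equiv_t\lambda_t(c)\theta^*(1)&&\text{for } c\in\cent N{H_t}.
\end{align*}
\end{enumerate}
\end{thm}

If $pq\nmid|S|$, both sets consist of the trivial character, and we take all the characters in (b) to be trivial.

\begin{proof}[Proof of Theorem A]
We argue by induction on $|G|$. Write $H=P\times Q$.

\medskip
\textit{Step 1. We may assume that $K=\oh{\pi'}G$ is trivial.}
\smallskip

We have $\X(G)=\X(G/K)$ and $\X(N)=\X(N/(N\cap K))$. Also, $NK/K$ is the normalizer of $HK/K$. So induction applies if $K>1$.

\medskip
\textit{Step 2. We may assume that $G$ has a component.}
\smallskip

Otherwise $\oh pG\times\oh qG$ contains its centralizer. Since $P$ centralizes $\oh qG$, the group $\zent{\oh pG}$ is a Sylow $p$-subgroup of $\cent G{\oh pG}$. Therefore
$$Q\le\cent GP\le\cent G{\oh pG}=\zent{\oh pG}\times\oh{p'}G,$$
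and symmetrically. Hence $R=\oh{p'}G\times\oh{q'}G$ contains $H$, $\cent GP$ and $\cent GQ$.

Every member of $\X(G)$ has $R$ in its kernel, so $\X(G)=\Irr(G/R)$ by Lemma \ref{criterion}. Moreover, $G=RN$ and
$$N\cap R=\norm{\oh{p'}G}Q\times\norm{\oh{q'}G}P\le\oh{p'}N\oh{q'}N .$$
By Lemma \ref{local}, $N\cap R=\cent NP\cent NQ$. Thus restriction is the desired bijection.

\medskip

Now let $M$ be the normal closure of a component, and put $Z=\zent M$. Then $Z$ is a $\pi$-group and $M/Z=S^n$, where $S$ is simple and not a $\pi'$-group. Let $J=H\cap M$ and $U=\norm GJ$. Then $N\le U<G$ and $G=MU$. By induction, it suffices to find a bijection $\X(G)\to\X(U)$ satisfying the degree congruence. Put $G_t=M\cent G{J_t}$, a normal subgroup of $G$.

\medskip
\textit{Step 3. There is a $U$-equivariant bijection ${}^*\colon\X(M)\to\X(U\cap M)$ satisfying (a) and (b) of Theorem \ref{inductive}, with $(M,J,G,U)$ in place of $(S,H,A,N)$.}
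\smallskip

The central subgroup $Z$ lies in $\oh{p'}M\oh{q'}M$. Hence $\X(M)=\X(M/Z)=\X(S)^n$, and likewise for $U\cap M$. If $pq\nmid|S|$, we use trivial characters. So assume that $pq$ divides $|S|$.

Write $J/Z=H_0^n$, $A=\Aut(S)$ and $N_0=\norm A{H_0}$. Conjugation maps $G$ to $A\wr\mathfrak S_n$ and $U$ to $N_0\wr\mathfrak S_n$. Apply Theorem \ref{inductive} in every coordinate, choosing the extensions compatibly with $N_0$-conjugation.

Let $\theta=\theta_1\times\dots\times\theta_n$. After conjugating in $N_0^n$, the stabilizer of $\theta$ in $A\wr\mathfrak S_n$ is a direct product of groups $A_{\theta_i}\wr\mathfrak S_{n_i}$. By permuting tensor factors, we extend $\hat\theta_1\times\dots\times\hat\theta_n$ to this stabilizer. We do the same for $\theta^*$, and pull the two extensions back to $G_\theta$ and $U_\theta$.

An element of $\cent G{J_t}$ normalizes every simple factor, so its image lies in $\cent A{(H_0)_t}^n$. The required congruences are therefore products of those in Theorem \ref{inductive}.

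\medskip
\textit{Step 4. Conclusion.}
\smallskip

The members of $\X(G)$ lie over $\X(M)$, and those of $\X(U)$ lie over $\X(U\cap M)$. Let $\theta$ run over representatives of the $U$-orbits on $\X(M)$. Let $\beta$ run over the irreducible characters of $G_\theta/M\cong U_\theta/(U\cap M)$. By the theorems of Clifford and Gallagher,
$$\chi=(\hat\theta\beta)^G\longmapsto\chi^*=(\hat\theta^*\beta)^U$$
is a bijection between the irreducible characters lying over these two sets. It satisfies $\chi(1)/\theta(1)=\chi^*(1)/\theta^*(1)$. This gives the degree congruence, and shows that $\chi(1)$ is prime to $pq$ if and only if $\chi^*(1)$ is.

Let $\Xi_t$ be the sum of the conjugates of $\lambda_t\beta_{G_t}$ under a transversal of $U_\theta$ in $U$. This is a character of $G_t/M$. Since $U$ normalizes $\cent G{J_t}$, the induction formula and Step 3 give
\begin{align*}
\chi(c)&\equiv_t\theta(1)\,\Xi_t(c)&&\text{for }c\in\cent G{H_t},\\
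\chi^*(c)&\equiv_t\theta^*(1)\,\Xi_t(c)&&\text{for }c\in\cent U{H_t}.
\end{align*}
Finally, $J_q$ is a Sylow $q$-subgroup of $\cent MP$. So $\cent GP=\cent MP\cent UP$ by the Frattini argument, and similarly for $Q$. Hence $\cent G{H_t}$ and $\cent U{H_t}$ have the same image in $G/M$. By Lemma \ref{criterion}, $\chi\in\X(G)$ if and only if $\chi^*\in\X(U)$.
\end{proof}

\section{Almost simple groups}\label{simple}

From now on $S$, $H$, $A$ and $N$ are as in Theorem \ref{inductive}, and $pq$ divides $|S|$.

\subsection{The setting}

By \cite{Mo13}, $H$ is abelian. An abelian Sylow $2$-subgroup of a simple group is self-centralizing, so $p$ and $q$ are odd. By the classification of Hall subgroups of odd order in alternating and sporadic groups \cite{Ha,Gr86}, either $S$ is of Lie type, or $(S,\pi)$ is $(J_1,\{3,5\})$ or $(J_4,\{5,7\})$. (The Tits group has no element of order $pq$.) In the two sporadic cases $H$ is cyclic and $A=S$, and we put $\tS=S$.

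Otherwise, let $\bG$ be the simple adjoint group, in characteristic $\ell$, and $F$ the Steinberg endomorphism such that $S$ is the socle of $\tS=\bG^F$. We denote the field size by $r$. The groups of $F$-fixed points of $\bL,\bM,\dots$ are written $L,M,\dots$.

In all cases $A=\tS\rtimes D$. The group $D$ is cyclic, or is the direct product of a cyclic group of field automorphisms and a subgroup of $\mathfrak S_3$.

For $S$ of Lie type, a Sylow $\ell$-subgroup contains its centralizer in $S$. So does a Sylow $3$-subgroup of order $9$ of ${\rm PSL}_3^\epsilon(r)$ when $3\mid r-\epsilon$. Neither can therefore be $H_t$, and the following known facts apply.

\smallskip
\begin{enumerate}
\item[(L1)] The prime $t$ is good for $\bG$, does not divide $|\tS:S|$, and divides exactly one cyclotomic factor $\Phi^{(t)}$ of the order of $\tS$. The group $H_t$ lies in a unique Sylow $\Phi^{(t)}$-torus $\bS_t$, which has the same connected centralizer in $\bG$ and the same centralizer and normalizer in $\tS$. (See \cite[\S2]{Ma14}.)

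\item[(L2)] The set $\X(\tS)$ consists of unipotent characters \cite[Theorem 9.12]{CE04}, and restriction maps it bijectively onto $\X(S)$. Each of its members extends to its inertia group in $A$ \cite[Theorem 2.4]{Ma08}.

\item[(L3)] Let $\bL=\cent\bG{\bS_t}$, let $\bM\ge\bL$ be a $\Phi^{(t)}$-split Levi subgroup, and put $W_M=\norm M\bL/L$. The set $\E(M)$ of unipotent characters in $B_t(M)$ is the set of constituents of $R_\bL^\bM(1)$. There are bijections ${}^*\colon\E(M)\to\Irr(W_M)$ and signs $\epsilon_\eta$, depending only on $\bL$ and $\bM$, such that
$$\langle\theta,R_\bM^\bG(\eta)\rangle=\epsilon_\theta\epsilon_\eta\langle(\theta^*)_{W_M},\eta^*\rangle
\quad\text{and}\quad\theta(1)\equiv_t\epsilon_\theta\theta^*(1)$$
for $\theta\in\E(\tS)$ and $\eta\in\E(M)$. (See \cite[Theorems 3.2 and 5.24]{BMM} and \cite{CE94}.) The bijection for $\bM=\bG$ can be chosen equivariant \cite[Theorem 3.4]{CS13}.
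\end{enumerate}

\smallskip
We write $\X=\X(\tS)$ and identify it with $\X(S)$. Put
$$\widetilde N=N\cap\tS,\qquad K=\cent{\widetilde N}P\cent{\widetilde N}Q,\qquad W=\widetilde N/K,\qquad\widehat W=N/K .$$
In the Lie type case, $\bS_p$ and $\bS_q$ commute by (L1), so $H$ lies in an $F$-stable maximal torus. Hence $\tS=S\cent{\tS}H$ in all cases. It follows from Lemma \ref{local} that $\X(N\cap S)=\Irr(W)$. Also, $\widehat W/W\cong D$.

\subsection{The two canonical extensions}

We use the theorem of Alperin and Dade \cite{Al,Da77}. It says that if $Y\lhd X$ has index prime to $t$ and $X=Y\cent XT$ for some $T\in{\rm Syl}_t(Y)$, then restriction is a bijection $\Irr(B_t(X))\to\Irr(B_t(Y))$, and likewise for Brauer characters. We write $\psi_t$ for the extension of $\psi\in\Irr(B_t(Y))$ lying in $B_t(X)$.

Let $A_t=\tS\cent A{H_t}$ and $D_t=A_t/\tS\lhd D$. By \cite[Theorem A]{Gr82}, $D_t$ is a $t'$-group. So every $\theta\in\X$ has a canonical extension $\theta_t\in\Irr(A_t)$, and $\theta_t(c)\equiv_t\theta(1)$ for $c\in\cent A{H_t}$. The group $\Delta=D_p\cap D_q$ is a $\pi'$-group. We define a linear character $\rho_\theta$ of $\Delta$ by
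$$\theta_p=\rho_\theta\,\theta_q\quad\text{on }A_p\cap A_q .$$

There is a local counterpart. By the Frattini argument, $\cent N{H_t}$ maps onto $D_t$. Its image in $\widehat W$ is normal and meets $W$ trivially, so it centralizes $W$. For $\delta\in D_t$, let $c_t(\delta)$ be the element of this image lying above $\delta$. Then
$$z\colon\Delta\to\zent W,\qquad z(\delta)=c_p(\delta)^{-1}c_q(\delta),$$
is a homomorphism. We have $z(\delta)=1$ if and only if the coset $\tS\delta$ meets $\cent AH$.

\begin{lem}\label{match}
Let $\theta\in\X$ and $\theta^*\in\Irr(W)$ have the same stabilizer in $N$, and suppose that $\theta^*$ extends to its stabilizer in $\widehat W$. If
\begin{equation}\label{goal}
\rho_\theta(\delta)=\theta^*(z(\delta))/\theta^*(1)\quad\text{for all }\delta\in\Delta,
\end{equation}
then Theorem \ref{inductive}(b) holds for $\theta$ and $\theta^*$.
\end{lem}

\begin{proof}
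Choose extensions $\hat\theta$ and $\hat\theta^*$. On $A_t$ we have $\hat\theta=\lambda_t\theta_t$ for some linear character $\lambda_t$ of $D_t$. In a representation affording $\hat\theta^*$, the element $c_t(\delta)$ acts as a scalar $\lambda_t^*(\delta)$. Both $\lambda_t$ and $\lambda^*_t$ are $D_\theta$-invariant.

Condition \eqref{goal} says that $\lambda_p/\lambda_p^*$ and $\lambda_q/\lambda_q^*$ agree on $\Delta$. So they define a $D_\theta$-invariant linear character of $D_pD_q$. Since $D$ has abelian Sylow subgroups, this extends to a linear character $\mu$ of $D_\theta$ \cite[Theorem 6.26]{Is}. Now replace $\hat\theta^*$ by $\mu\hat\theta^*$.
\end{proof}

Block orthogonality gives linear relations among the $\rho_\theta$. Fix $\delta\in\Delta$ and put $A_1=\tS\langle\delta\rangle$. For $g\in\tS$, let
$$f_{t,g}=\sum_{\psi\in\Irr(B_t(\tS))}\overline{\psi(g)}\,\psi_t ,$$
a class function on $A_1$. By \cite[Corollary 5.11]{Na98}, it vanishes on the elements whose $t$-part is not conjugate to $g_t$. Extensions of different characters of $\tS$ are orthogonal on the coset $\tS\delta$. Therefore
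\begin{equation}\label{orth}
\sum_{\theta\in\X}\rho_\theta(\delta)\,\overline{\theta(g)}\,\theta(h)=\frac1{|\tS|}\sum_{a\in\tS\delta}f_{p,g}(a)\,\overline{f_{q,h}(a)} .
\end{equation}

\subsection{Cyclic Hall subgroups}

\begin{prop}\label{cyclic}
Theorem \ref{inductive} holds if $H$ is cyclic.
\end{prop}

\begin{proof}
Let $P=\langle x\rangle$ and $Q=\langle y\rangle$. The group $\cent{A_1}x$ has a normal $p$-complement. By Brauer's second and third main theorems, $\psi_p(xs)=\psi(x)$ for all $\psi\in\Irr(B_p(\tS))$ and all $p$-regular $s\in\cent{A_1}x$, and $\sum_\psi|\psi(x)|^2=|P|$. So $f_{p,x}$ takes the value $|P|$ on the whole $p$-section of $x$. The same applies to $y$.

For $\theta\in\X$ we obtain $\theta(x)=\theta(xy)=\theta(y)$, so this number is rational. By \cite{Da66} it is, up to sign, a sum of between $1$ and $p-1$ roots of unity of the same $p$-power order. Hence $\theta(x)=\theta(y)=\pm1$, and $\theta(1)\equiv\pm1\pmod{pq}$.

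We evaluate \eqref{orth} at $(g,h)=(x,y)$. Commuting conjugates of $x$ and $y$ generate a conjugate of $H$. So the right-hand side is $0$ unless $z(\delta)=1$. Since $\widetilde N$ controls fusion in $P$ and in $Q$, the number of such commuting pairs is
$$|\tS:\widetilde N|\cdot|\widetilde N:\cent{\widetilde N}P|\cdot|\widetilde N:\cent{\widetilde N}Q| .$$
If $z(\delta)=1$, each pair equals $(a_p,a_q)$ for exactly $|\cent{\tS}H:H|$ elements $a\in\tS\delta$. The right-hand side is then $|W|$. We conclude that
$$\sum_{\theta\in\X}\rho_\theta=\sum_{\omega\in\Irr(W)}\omega(1)\,(\omega\circ z).$$

The action on $P$ maps $\widehat W$ to a quotient of the abelian group $\Aut(P)$, and this map is injective on $W$. So $W$ is abelian, and its characters extend to $\widehat W$. The last equation now gives a bijection $\X\to\Irr(W)$ satisfying \eqref{goal}.

Finally, $N$ acts trivially on $\norm{\tS}P/\cent{\tS}P$. By (L3) it acts trivially on $\X$, so the bijection is equivariant. Apply Lemma \ref{match}.
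\end{proof}

\subsection{Noncyclic Hall subgroups}

In the rest of the paper $H$ is not cyclic, so $S$ is of Lie type.

\begin{lem}
We have $\bS_p=\bS_q$.
\end{lem}

\begin{proof}
The two tori commute, so it suffices to show that $\Phi^{(p)}=\Phi^{(q)}$. Suppose not. In the exceptional types, the centralizer of a Sylow torus for a repeated cyclotomic factor contains no Sylow torus for another factor \cite[Tables 1 and 3]{BMM}. So $\bG$ is classical.

We pass to the corresponding matrix group. Let $n$ be its rank, taken to be the dimension for linear and unitary groups. Its maximal tori are products of cyclic tori of orders $r^e\pm1$, where the exponents $e$ sum to $n$. Let $e_t$ be the least exponent of such a factor of order divisible by $t$. This factor determines $\Phi^{(t)}$. The centralizer of $\bS_t$ is the product of $a_t$ copies of it and a classical group of rank $n-a_te_t\le e_t$.

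Say $e_p\le e_q$. Then $q$ does not divide the order of the $a_p$ cyclic factors. So $Q$ lies in the remaining classical factor, and $a_qe_q\le n-a_pe_p\le e_p$. This gives $a_q=1$ and $e_p=e_q$. By symmetry $a_p=1$, so $H$ is cyclic, a contradiction.
\end{proof}

Write $\bS=\bS_p=\bS_q$, $\Phi=\Phi^{(p)}$ and $\bL=\cent\bG\bS$. Then $K=L$, the group $W$ is the relative Weyl group of $\bL$, and $\X=\E(\tS)$. More generally, $\X(M)=\E(M)$ for $\bM$ as in (L3). The centralizer in $\tS$ of a subgroup of $P$ or of $Q$ is one of these groups $M$ \cite[Propositions 13.16 and 13.19]{CE04}.

Since $t$ is good and $\zent\bM$ is connected, $\E(M)$ is a basic set for $B_t(M)$ \cite{GH}. That is, its restrictions to the $t$-regular elements form a $\Z$-basis of the span of the Brauer characters of the block.

\begin{lem}\label{localext}
Every irreducible character of $W$ extends to its stabilizer in $\widehat W$.
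\end{lem}

\begin{proof}
We may assume that $D$ is not cyclic. Then $F$ is a power of the standard Frobenius map $F_0$, and $D=\langle F_0\rangle\times\Gamma$ with $\Gamma\le\mathfrak S_3$. Let $\mathbf T_0$ be a split maximal torus. Choose $g\in\bG$ such that $\bS\le g\mathbf T_0g^{-1}$ and $g^{-1}F(g)\in\norm\bG{\mathbf T_0}^{F_0}$.

Then $gF_0(g)^{-1}\in\tS$. So $gF_0g^{-1}$ induces an element of $N$ above $F_0$, which acts on $\bS$ as the $\ell$-th power map. Its commutators with $N$ lie in $\tS$ and centralize $\bS$, so its image $u$ in $\widehat W$ is central. A character of $W$ thus extends to $W\langle u\rangle$ with the same stabilizer. Since $\widehat W/W\langle u\rangle$ has cyclic Sylow subgroups, we conclude by \cite[Corollaries 11.22 and 11.31]{Is}.
\end{proof}

\begin{prop}\label{trivialz}
If $z(\delta)=1$, then $\rho_\theta(\delta)=1$ for all $\theta\in\X$.
\end{prop}

\begin{proof}
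Choose a $\pi'$-element $c\in\tS\delta$ centralizing $H$. Let $M$ be the centralizer in $\tS$ of a subgroup of $Q$, and let $\psi\in\E(M)$. We show by induction on $|M|$ that the extensions $\psi_p$ and $\psi_q$ to $M\langle c\rangle$ coincide. If $Q\le\zent M$, then $M=L$ and $\psi=1$.

Otherwise, pick $y\in Q\setminus\zent M$ and let $M_1=\cent My$. By Brauer's second and third main theorems and the basic set property, there are algebraic integers $a_\eta$ with
$$\psi_q(ys)=\sum_{\eta\in\E(M_1)}a_\eta\,\eta_q(s)$$
for all $q$-regular $s\in M_1\langle c\rangle$. By induction, $\eta_q(c)=\eta_p(c)\equiv_p\eta(1)$. Taking $s=c$ and $s=1$, we get $\psi_q(yc)\equiv_p\psi(y)$.

Both $y$ and $yc$ centralize $P$, so $\psi(y)\equiv_p\psi(1)\equiv_p\psi_p(yc)$, and $p\nmid\psi(1)$. If $\psi_p=\rho\psi_q$, it follows that $\rho(c)\equiv_p1$. As $c$ has order prime to $p$, we have $\rho(c)=1$.
\end{proof}

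If $S$ is a Suzuki or Ree group, then it is of type ${}^2F_4$, the order of $D$ is odd and $\zent W$ is a $2$-group. So $z$ is trivial.

In the other cases $r=\ell^f$ and $\Phi=\Phi_d$, where $d$ is the order of $r$ modulo $p$ and modulo $q$. Let $Y$ be the cocharacter lattice of $\bS$. Then $F$ acts on $Y$ as $r\zeta$, where $\Phi_d(\zeta)=0$. Thus $V=Y\otimes\Q$ is a vector space over $\Q(\zeta)$ of dimension at least $2$. The group $W$ acts on it faithfully and absolutely irreducibly \cite{LS}. In particular, $z(\delta)$ is a root of unity in $\Q(\zeta)$.

\begin{lem}\label{scalar}
If $z(\delta)\ne1$, then $z(\delta)=-1$ and one of the following holds.
\begin{enumerate}
\item[(a)] $d$ is odd, and $\delta$ is not an odd power of an exceptional graph automorphism of $B_2$, $G_2$ or $F_4$.
\item[(b)] $S=F_4(2^f)$, $d=4$, and $\delta$ is such an odd power.
\end{enumerate}
\end{lem}

\begin{proof}
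Represent $\delta$ by a standard endomorphism of $\bG$. Then $c_t(\delta)$ acts on $Y$, commuting with $F$ and $W$. So it is a scalar $x_t\in\Z[\zeta]$, and $z(\delta)=x_q/x_p$. Since $F$ and $c_t(\delta)$ centralize $H_t$, the homomorphism $\Z[\zeta]\to\mathbb F_t$ with $\zeta\mapsto r^{-1}$ sends $x_t$ to $1$.

Suppose that $\delta$ is not exceptional. Then $x_t=\ell^ku_t$, where $k\ge0$ is an integer independent of $t$ and $u_t$ is a root of unity. Write $k/f=j/m$ in lowest terms. Then $u_t^m\zeta^{-j}=x_t^m/(r\zeta)^j$ maps to $1$ in $\mathbb F_t$. The group of roots of unity of $\Q(\zeta)$ has order ${\rm lcm}(2,d)$, which is prime to $t$. Hence
$$u_p^m=\zeta^j=u_q^m .$$
If a prime $s$ divided both $m$ and $d$, the $s$-part of $\zeta^j$ would generate the Sylow $s$-subgroup of that group, and $\zeta^j$ would not be an $m$-th power. So $\gcd(m,d)=1$. As $z(\delta)^m=1$, we are in case (a).

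If $\delta$ is exceptional, then $x_t^2$ is a unit times an odd power of $\ell$. So $\ell$ ramifies in $\Q(\zeta)$. Since $\dim V\ge2$, this leaves only $F_4$ with $d=4$. By the previous paragraph, $z(\delta)^2=z(\delta^2)=1$.
\end{proof}

If $z$ is trivial, Theorem \ref{inductive} now follows from (L3), Proposition \ref{trivialz} and Lemmas \ref{match} and \ref{localext}.

\section{Computing the signs}\label{signs}

It remains to treat the case where $z(\delta)=-1$ for some $\delta\in\Delta$. We fix such a $\delta$, and let $c_t\in\cent N{H_t}$ represent $c_t(\delta)$. By Proposition \ref{trivialz}, $\rho_\theta$ factors through $z(\Delta)=\{\pm1\}$. So it is determined by the sign $s_\theta=\rho_\theta(\delta)$.

By Lemmas \ref{match} and \ref{localext}, the following completes the proof of Theorem \ref{inductive}.

\begin{prop}\label{final}
There is an $N$-equivariant bijection ${}^*\colon\X\to\Irr(W)$ such that $\theta(1)\equiv\pm\theta^*(1)\pmod{pq}$ and $\theta^*(-1)=s_\theta\,\theta^*(1)$.
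\end{prop}

We use two standard facts on permutation modules. Let $\cO$ be a large enough complete discrete valuation ring for our chosen ideal above $t$, with residue field $k$. Let a group $X\ge H_t$ act on a finite set $\Omega$.

\smallskip
\begin{enumerate}
\item[(P1)] Restricting matrices to the fixed points of $H_t$ gives an algebra homomorphism ${\rm End}_{\cO H_t}(\cO\Omega)\to{\rm End}_k(k\Omega^{H_t})$. It preserves traces modulo the maximal ideal. (This is the Brauer homomorphism.)
\item[(P2)] Two characters in the same block of ${\rm End}_{\cO X}(\cO\Omega)$ correspond to characters in the same $t$-block of $X$. (Block idempotents of $\cO X$ act as central idempotents of this algebra.)
\end{enumerate}

\subsection{The case $d=1$}

Here $\bL$ is a maximally split torus, $W$ is the Weyl group of the $BN$-pair of $\tS$, and $-1$ is its longest element $w_0$. The automorphism $\delta$ acts on $V$ as a positive multiple of a diagram automorphism. This diagram automorphism lies in $\pm W=W$, so it is trivial.

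Hence $A_1=\tS\langle\delta\rangle$ acts on the set $\Omega$ of $F$-stable Borel subgroups, commuting with the Hecke algebra $\cH$. The characters $\varphi$ of $\cH$ label the members $\theta_\varphi$ of $\X$, together with extensions $\hat\theta_\varphi$ to $A_1$.

The fixed points of $H_t$ on $\Omega$ are the $|W|$ Borel subgroups containing $\bL$. After interchanging $p$ and $q$ if necessary, $c_p$ fixes each of them and $c_q$ maps each to its opposite. By (P1), for $w\in W$,
$$\sum_\varphi\hat\theta_\varphi(c_q)\,\varphi(T_w)\equiv_q\begin{cases}|W|&\text{if }w=w_0,\\0&\text{otherwise.}\end{cases}$$
Since $r\equiv1\pmod q$ and $q\nmid|W|$, the algebra $k\cH=kW$ is semisimple. Reduction therefore defines an equivariant bijection $\theta_\varphi\mapsto\theta_\varphi^*$ onto $\Irr(W)$, with $\theta^*_\varphi(1)=\varphi(1)$. Orthogonality in $W$ gives $\hat\theta_\varphi(c_q)\equiv_q\theta_\varphi^*(w_0)$.

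In the same way, $\hat\theta_\varphi(c_p)\equiv_p\varphi(1)$ and $\theta_\varphi(1)\equiv\varphi(1)\pmod{pq}$. So $\hat\theta_\varphi$ is the canonical extension for $p$. It differs at $\delta$ from the one for $q$ by the sign $\theta^*_\varphi(w_0)/\theta_\varphi^*(1)$, as required.

\subsection{Classical groups with $d\ge3$ odd}

Since $-1\in W$, the group $S$ is unitary, symplectic or orthogonal. Let $n$ be the Witt index of its natural module, and let $a=\lfloor n/d\rfloor\ge2$. Then $W=G(2d,1,a)$, except in split type $D_n$ with $d\mid n$, where $W=G(2d,2,a)$ and $a$ is even. As $n\ge6$, the group $D$ is abelian.

The group $A$ acts on the complete flags of totally singular subspaces. The commuting algebra $\cH$ is a Hecke algebra of type $B_n$ whose parameters are powers of $r$. (One of them is $1$ in split type $D_n$.) This gives characters $\hat\theta_{\alpha,\beta}\in\Irr(A)$ labelled by the bipartitions of $n$, with $1_A$ labelled by $((n),\emptyset)$.

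By \cite[\S3]{BMM}, $\X$ consists of the characters $\theta$ lying under those $\hat\theta_{\alpha,\beta}$ for which $\alpha$ has $d$-core $(n-ad)$ and $\beta$ has empty $d$-core. The character $\theta^*$ is labelled by the $d$-quotients of $\alpha$ and $\beta$. We attach the components coming from $\alpha$ to the characters of the cyclic group of order $2d$ which are trivial on $-1$. Then
$$\theta^*(-1)=(-1)^{|\beta|/d}\,\theta^*(1)=(-1)^{|\beta|}\,\theta^*(1).$$
This bijection satisfies the degree congruence by (L3). It is equivariant, since on both sides the only nontrivial action is that of the graph automorphism of $D_n$ on the pairs with $\alpha=\beta$. It remains to prove that $s_\theta=(-1)^{|\beta|}$.

The character $\hat\theta_{\alpha,\beta}$ lies over an extension $\lambda_p\theta_p=\lambda_q\theta_q$ of $\theta$ to $A_1$, and $s_\theta=\lambda_q(\delta)/\lambda_p(\delta)$. The blocks $\lambda B_t(A_1)$, for $\lambda\in\Irr(A_1/\tS)$, are distinct and $A$-invariant. By (P2), $\lambda_t$ depends only on the block of $\cH$ containing $(\alpha,\beta)$.

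Since $-1$ is not a power of $r$ modulo $t$, the blocks of $\cH$ are classified by $|\beta|$ and the two $d$-cores \cite{DJ}. So we may assume that $(\alpha,\beta)=((n-j),(j))$ with $d\mid j$.

Let $\Omega$ be the set of totally singular subspaces of dimension $ad$. Its permutation character is multiplicity free. The constituents with $|\beta|=j$ are labelled by
$$((n-j-i,i),(j)),\qquad0\le i\le\min(ad-j,\,n-ad).$$
Only $i=0$ gives the $d$-core $(n-ad)$. Hence a block idempotent $e$ of $\cH$ projects $\cO\Omega$ onto a summand affording $\hat\theta=\hat\theta_{\alpha,\beta}$.

Let $T$ be the operator sending $U\in\Omega$ to the sum of all $U'\in\Omega$ with $U'\cap U^\perp=0$. Up to a power of $r$, it is the action of the central element $T_{w_0}$ of $\cH$. So $T$ acts on $e\cO\Omega$ as $(-1)^j$ times a power of $r$.

Under a lift of $H$, the natural module decomposes as
$$U_0\perp(U_1\oplus U_1')\perp\dots\perp(U_a\oplus U_a').$$
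Here $U_0$ is the fixed space and has Witt index less than $d$. The $U_i$ and $U_i'$ are totally singular of dimension $d$, and are irreducible and pairwise nonisomorphic for each $H_t$. So $\Omega^P=\Omega^Q$ consists of the $2^a$ subspaces obtained by choosing one member of each pair.

On this set, $T$ and the element $-1$ of $W$ both induce the involution $\tau$ reversing all choices. Since $c_p$ centralizes $W$, it induces $1$ or $\tau$. After interchanging the primes if necessary, $c_p$ induces $1$ and $c_q$ induces $\tau=\tau^d$. By (P1),
$$\hat\theta(c_p)\equiv_p\hat\theta(1)\qquad\text{and}\qquad\hat\theta(c_q)\equiv_q\tr(T^de)\equiv_q(-1)^j\hat\theta(1).$$
As $\hat\theta(1)\in\{\theta(1),2\theta(1)\}$ is prime to $pq$, we get $\lambda_p(\delta)=1$ and $\lambda_q(\delta)=(-1)^j$. This proves Proposition \ref{final} in this case.

\subsection{Exceptional groups}

From here on, ${}^*$ denotes the bijection in (L3). For $x\in H$, let $W_x$ be the stabilizer of $x$ in $W$.

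\begin{lem}\label{relations}
Let $x\in P$ be such that $|W_x|$ is odd, and let $1\ne y\in Q$. Then
$$\sum_{\theta\in\X}s_\theta\,\theta^*(1)\,\langle(\theta^*)_{W_y},\beta\rangle=0\quad\text{for all }\beta\in\Irr(W_y).$$
In particular, $\sum_\theta s_\theta\,\theta^*(1)^2=0$. The same holds with $P$ and $Q$ interchanged.
\end{lem}

\begin{proof}
Suppose that some $a\in\tS\delta$ has $a_p$ conjugate to $x$ and $a_q$ conjugate to $y$. We may assume that $a_pa_q\in H$. By the Frattini argument in $\cent{A_1}{a_pa_q}$, some element of $N\cap\tS\delta$ centralizes $a_pa_q$. Write its image in $\widehat W$ as $c_p(\delta)v$, with $v\in W$. Then $v$ fixes $a_p$ and inverts $a_q$. This is impossible, since $a_p$ is $W$-conjugate to $x$ and $|W_x|$ is odd.

So \eqref{orth} vanishes whenever $g_p=x$ and $h_q=y$. Let $M=\cent{\tS}x$. For $p$-regular $u\in M$, the character formula for Lusztig restriction gives
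$$\theta(xu)={}^*R_\bM^\bG(\theta)(xu)=\sum_{\eta\in\E(M)}\langle\theta,R_\bM^\bG(\eta)\rangle\,\eta(u).$$
The characters $\eta$ are linearly independent on $p$-regular elements. The same applies to $y$. By (L3), we deduce that
$$\sum_\theta s_\theta\,\langle(\theta^*)_{W_x},\alpha\rangle\,\langle(\theta^*)_{W_y},\beta\rangle=0$$
for all $\alpha\in\Irr(W_x)$ and $\beta\in\Irr(W_y)$. Multiply by $\alpha(1)$ and sum over $\alpha$. For the second assertion, do the same with $\beta$.
\end{proof}

Suppose first that $d\ge3$ is odd. The possibilities with $\dim V\ge2$ and $-1\in W$ are those in Table \ref{tab}, where $W$ is given in Shephard--Todd notation.

In each case Lemma \ref{relations} applies. For $G_4$, $G_5$ and $G_{16}$, every proper parabolic subgroup has odd order. For $G_{26}$ and $G_{32}$, both primes are $1$ modulo $3$, so we may assume that $p\ge13$. Take a parabolic subgroup $C_3$ of $G_{26}$, or $C_3\times C_3$ of $G_{32}$. Its fixed space is a plane, which the other reflecting hyperplanes meet in $8$ lines \cite[Appendix C]{OT}. Since $p\nmid|W|$ and $p+1>8$, some element of order $p$ in $P$ has exactly this stabilizer.

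Consider the principal series characters $\theta_\varphi$ in $\X$, leaving out those with $\varphi(1)=512$ in $E_7$ and $\varphi(1)=4096$ in $E_8$. Let $\mathfrak b_\pm$ be the set of those with $\varphi(w_0)=\pm\varphi(1)$. Each of $\mathfrak b_+$ and $\mathfrak b_-$ lies in a single block of the Hecke algebra at a primitive $d$-th root of unity, by \cite[Appendix F]{GP} and \cite[Chapter 7]{GJ}. (For ${}^2E_6$, rescaling two generators identifies the algebra with that of $F_4$.) The same is then true modulo $p$ and modulo $q$, by the factorization of decomposition maps \cite[\S3.6]{GJ}.

The field automorphism $\delta$ commutes with the Hecke algebra. As in the classical case, (P2) shows that $s_\theta$ is constant on $\mathfrak b_+$ and on $\mathfrak b_-$. It equals $1$ on $\mathfrak b_+$, which contains the trivial character.

The number $\theta^*(1)$ is the absolute value of the generic degree of $\theta$ at a primitive $d$-th root of unity \cite{BMM}. Table \ref{tab} lists these values for the degrees in \cite[\S13.9]{Car}. Exponents are multiplicities, and each bracket gives the sum of the squares.

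\begin{table}[ht]\footnotesize
\caption{The degrees $\theta^*(1)$ for $\theta\in\X$}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|l|l|}
\hline
Type&$d$&$W$&$\mathfrak b_+$&$\mathfrak b_-$&Others\\
\hline
${}^3D_4$&3&$G_4$&$1^3$\ \ [3]&$2^3$\ \ [12]&$3$\ \ [9]\\
\hline
$F_4$, ${}^2E_6$&3&$G_5$&$1^9$\ \ [9]&$2^9$\ \ [36]&$3^3$\ \ [27]\\
\hline
$E_7$&3&$G_{26}$&$1^3,2^3,3^7,6^6,8^2$&$1^3,2^3,3^7,6^6,8^2$&$8^2,9^4$\\
&&&[422]&[422]&[452]\\
\hline
$E_8$&5&$G_{16}$&$1^5,3^{10},4^3$\ \ [143]&$2^{10},4^3,6^5$\ \ [268]&$4^4,5^5$\ \ [189]\\
\hline
$E_8$&3&$G_{32}$&$1^3,5^6,6^3,10^6,15^6,20^3,$&$4^6,20^{15},60^9,$&$36^6,45^6,$\\
&&&$24^3,30^9,40^6,60^3,64$&$64,80^3$&$64^4,81^3$\\
&&&[37735]&[61792]&[55993]\\
\hline
\end{tabular}
\end{table}

We now use the relation $\sum s_\theta\theta^*(1)^2=0$. In every row, the first two brackets add up to more than the third. So $s_\theta=-1$ on $\mathfrak b_-$. Let $m_i$ be the sum of the signs $s_\theta$ over the characters in the last column with $\theta^*(1)=i$.

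\smallskip
\begin{itemize}
\item For ${}^3D_4$ we get $m_3=1$, and for $F_4$ and ${}^2E_6$ we get $m_3=3$.
\item For $E_7$ we get $64m_8+81m_9=0$, so $m_8=m_9=0$.
\item For $E_8$ with $d=5$ we get $16m_4+25m_5=125$, so $m_4=0$ and $m_5=5$.
\item For $E_8$ with $d=3$ we get
$$81(16m_{36}+25m_{45}+81m_{81})+4096m_{64}=81\cdot297 .$$
Hence $m_{64}=0$, and the bounds $|m_{36}|,|m_{45}|\le6$ give $m_{81}\in\{1,3\}$. Reducing modulo $16$, we find that $m_{81}=3$, $m_{45}=6$ and $m_{36}=-6$.
\end{itemize}

\smallskip
Row by row, the degrees $\theta^*(1)$ with $s_\theta=-1$ are therefore
\begin{gather*}
\{2^3\},\qquad\{2^9\},\qquad\{1^3,2^3,3^7,6^6,8^3,9^2\},\\
\{2^{10},4^5,6^5\},\qquad\{4^6,20^{15},36^6,60^9,64^3,80^3\}.
\end{gather*}
These are exactly the degrees of the irreducible characters which are nontrivial on $-1$ for the respective groups
\begin{gather*}
G_4={\rm SL}_2(3),\qquad G_5=C_3\times{\rm SL}_2(3),\qquad G_{26}=C_2\times G_{25},\\
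G_{16}=C_5\times{\rm SL}_2(5),\qquad G_{32}=C_3\times{\rm Sp}_4(3).
\end{gather*}

In the first two rows the sign is determined by the degree, so the bijection in (L3) satisfies Proposition \ref{final}. For $E_7$ and $E_8$, the group $N$ acts trivially on $\X$, and hence on $\Irr(W)$. There we may match the signs by permuting characters of $W$ of equal degree.

\medskip

Finally, suppose that we are in case (b) of Lemma \ref{scalar}. Then $W=G_8$. The field automorphisms and $\delta$ generate $D$, so $N$ acts trivially on $\X$ and on $\Irr(W)$.

The degrees of $W$ are $1^4,2^6,3^4,4^2$, and the characters nontrivial on $-1$ have degrees $2^4,4^2$. Let $R$ be generated by a reflection of order $4$, with $\Irr(R)=\{\beta_1,\dots,\beta_4\}$. The characters of degree $1$, $2$ and $3$ restrict to $R$ as the sums of one, two and three distinct $\beta_i$, each sum occurring once. The two characters of degree $4$ restrict to the regular character. They correspond to the complex conjugate characters $F_4[\pm i]$, so they have the same sign $s$.

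Both primes are $1$ modulo $4$, so we may assume that $p\ge13$. As $W$ has six reflecting lines, there is $x\in P$ with $W_x=1$. Choose $y\in Q$ with $W_y=R$.

Denote by $a_i$, $b_{ij}$ and $g_i$ the values of $-s\,s_\theta$ for the characters restricting to $\beta_i$, to $\beta_i+\beta_j$ and to $\sum_{j\ne i}\beta_j$, respectively. Lemma \ref{relations} gives
$$a_i+2\sum_{j\ne i}b_{ij}+3\sum_{j\ne i}g_j=8\qquad(1\le i\le4).$$
So $\sum_{j\ne i}g_j\in\{1,3\}$, and if it equals $1$, then $b_{ij}=1$ for all $j\ne i$.

Suppose that some $g_k=-1$. Then the other $g_j$ equal $1$, and all $b_{ij}$ equal $1$. The equation for $i=k$ becomes $a_k+15=8$, which is impossible. So all $g_j=1$. It follows that $a_i=1$ and $\sum_{j\ne i}b_{ij}=-1$ for every $i$.

The trivial character has sign $1$, so $s=-1$. Thus $s_\theta=-1$ for exactly four characters with $\theta^*(1)=2$ and the two with $\theta^*(1)=4$. After permuting the characters of $W$ of degree $2$, we obtain Proposition \ref{final}. This completes the proof of Theorem \ref{inductive}, and hence of Theorem A. \qed

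\end{document}
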